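\documentclass[aps,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Private Random Numbers from Any Bell Inequality:\\
Linear Rate and Parallel Security}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every Bell violation certifies private randomness, but the known general bounds
on the amount are quadratic or worse in the size $\delta$ of the violation, and
they assume that the rounds are played in sequence. We prove that for every
bipartite Bell inequality, $N$ sequential rounds yield $\Omega(N\delta)$ bits
that are secure against quantum side information. This dependence on $\delta$ is
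optimal. A second bound, $\Omega(N\delta^3/\log m)$, depends on the inequality
only through the number $m$ of outputs of one device. We also prove that the same
protocol is secure, with rate $\Omega(\delta^2/\log(1/\delta))$ for each fixed
inequality, when the devices receive all of their inputs at once and every input
is revealed to the adversary.
\end{abstract}

\maketitle

Two devices that violate a Bell inequality produce outputs which even their
manufacturer cannot predict. This is the basis of device-independent random
number generation \cite{Colbeck,Pironio}, which is known to be secure against an
adversary entangled with the devices \cite{VV,MS16,MS17}. We ask how much
randomness is guaranteed by an \textit{arbitrary} Bell inequality, given only the
size of the violation and of the alphabets.

Miller \cite{Miller} gave a short proof that a violation of $\delta$ over $N$
sequential rounds, with alphabets of size $n$, yields $\Omega(N\delta^6/n^4)$
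private bits. Entropy accumulation \cite{DFR,ADFRV} reduces the rate to a
single-round problem. That problem is solved for the CHSH inequality, and it can
be treated numerically for other small inequalities \cite{BFF}. General bounds,
such as the recent proof that every nonlocal correlation certifies randomness
\cite{RLWP}, rest on the immunization technique of \cite{KKMTV}. The best one we
know is due to Miller and Shi \cite{MSlocal}: an adversary (even one who holds
the second device) guesses wrongly with probability $\Omega(\delta^2/n^2)$.
Entropy accumulation turns this into a rate of the same order. The spot-checking
bound of \cite{MS17} is also quadratic, and it applies only above a threshold
that can exceed the classical value \cite{RLP}.

Less is known for \textit{parallel} devices, which see all $N$ inputs before
answering. The security proofs for parallel key distribution
\cite{JMS,Vidick,MD} treat particular games and keep some of the inputs secret
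from the adversary. Marwah and Dupuis \cite{MD} name this secrecy as the main
obstacle to parallel randomness extraction. The recent threshold theorem for
general entangled games \cite{OpenAI} concerns two players, whereas the adversary
here is a third.

We analyze the protocol of \cite{Miller} in both settings and obtain the
following (see Theorems~\ref{thm:seq} and~\ref{thm:par}).

\begin{theorem}[Informal]
Let two untrusted devices, Alice and Bob, violate a Bell inequality by $\delta$
over $N$ rounds. Let $n$ be the number of Alice's inputs and $m$ the number of
Bob's outputs. Using public randomness, one can efficiently extract the following
numbers of bits, with exponentially small error against quantum side information.
\begin{enumerate}
\item For sequential devices,
$\Omega\big(N\max\{\delta/n^2,\ \delta^3/\ln m\}\big)$ bits. For each fixed
inequality that has a quantum violation, this is optimal in $\delta$.
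\item For parallel devices,
$\Omega\big(N\max\{\delta^2/(n\ln(4/\delta)),\ \delta^4/\ln m\}\big)$ bits, even
if the adversary is given all inputs, Bob's outputs, and Bob's device.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

There are two main new steps. The first is a single-round bound in which the
violation is at most \textit{linear} in the adversary's guessing error. The second
reduces parallel security to a classical tail bound, with no use of a parallel
repetition theorem.

Several ingredients come from earlier work. The mirror adversary is from
\cite{JMS,Miller}, and the idea of questioning one player repeatedly is from
\cite{KKMTV}. Proposition~\ref{prop:power} is a relative of the rewinding lemmas
of \cite{Unruh,DFMS}. Our induction over rounds follows the score-weighted
R\'enyi method of \cite{MS16,MS17}. The logarithmic dependence on $m$ uses
multiplicative weights \cite{FS}, and is analogous to the de Finetti bounds of
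\cite{BH}.

\paragraph*{\textbf{Preliminaries.}}
All registers are finite-dimensional, and identity factors are omitted. We write
$\E_x$ for a uniform average and $\langle X,Y\rangle=\Tr X^\dagger Y$.

A \textit{Bell game} has independent uniform inputs $x\in\mathcal X$ and
$y\in\mathcal Y$, outputs $s\in\mathcal S$ and $t\in\mathcal T$, and a score
$L(x,y,s,t)\in[-1,1]$ whose largest classical expected value is $0$. Every
bipartite Bell inequality can be normalized in this way. We fix such a game, with
$n=|\mathcal X|\ge2$ and $m=|\mathcal T|\ge2$, and we fix $\delta\in(0,1]$.

A \textit{one-round strategy} is a state $\rho$ of $AB$ with measurements
$\{M_x^s\}_s$ on $A$ and $\{R_y^t\}_t$ on $B$. We take all measurements to be
projective. This loses no generality, since a Naimark dilation changes neither
the outputs nor the state of the adversary. Put
\begin{equation}
\Lambda_{xy}=\sum_{s,t}L(x,y,s,t)\,M_x^s\otimes R_y^t,\qquad
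H=\E_{x,y}\Lambda_{xy},\qquad \omega(\rho)=\Tr\rho H .
\end{equation}
A \textit{parallel strategy} is defined in the same way, with measurements
$\{M_\bx^\bs\}$ and $\{R_\by^\bt\}$ indexed by strings of length $N$.

A \textit{sequential strategy} allows arbitrary communication between Alice and
Bob between rounds. In round $i$, an isometry $\Theta_i$ maps their joint memory
to a register $A_iB_i$, and they make projective measurements on $A_i$ and $B_i$.
The isometry and the measurements may depend on earlier inputs. If $\Pi_i$ is the
product projector for the outputs of round $i$, then the outputs $(\bs,\bt)$ have
the Kraus operator
\begin{equation}
K_{\bx\by}^{\bs\bt}=\Pi_N\Theta_N\cdots\Pi_1\Theta_1 .
\end{equation}
We let $\Theta_{i+1}$ copy the outputs of round $i$ into registers that are
afterwards used only as controls. This accounts for any dependence on earlier
outputs. It also ensures that, for fixed inputs, the operators
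$K_{\bx\by}^{\bs\bt}$ have mutually orthogonal ranges. General channels and
instruments are covered by dilating them and leaving their environments in the
devices' memory.

\begin{figure}[t]
\fbox{\parbox{0.9\textwidth}{
\textit{Parameters:} a Bell game, a threshold $\delta$, a number of rounds $N$,
and an output length $J$.
\begin{enumerate}
\item Eve prepares the devices and keeps a register $E$ that purifies their
initial state $\rho$. They have no further contact with her until the protocol
ends.
\item The referee draws uniform $\bx\in\mathcal X^N$ and $\by\in\mathcal Y^N$,
gives them to Alice and Bob (sequentially or in parallel), and receives $\bs$ and
$\bt$.
\item The protocol succeeds if $\sum_iL(x_i,y_i,s_i,t_i)\ge\delta N$, and aborts
otherwise.
\item The referee encodes $\bs$ in binary, draws a uniform Toeplitz matrix $F$
over $\mathbb F_2$ with $J$ rows, and outputs $\mathbf V=F\bs$.
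\end{enumerate}}}
\caption{The protocol of \cite{Miller}, with Toeplitz hashing.}
\label{fig:prot}
\end{figure}

The protocol is shown in Figure~\ref{fig:prot}. Let $\phi_{succ}$ be the
subnormalized final state on the event of success, and let $U_{\mathbf V}$ be the
completely mixed state. The \textit{error} against side information $\Sigma$ is
\begin{equation}
\mathrm{err}(\Sigma)=
\big\|\phi_{succ}^{\mathbf VF\Sigma}
-U_{\mathbf V}\otimes\phi_{succ}^{F\Sigma}\big\|_1 .
\end{equation}

Let $\zeta=\sum_c|c\rangle\langle c|\otimes\zeta_c$ be positive semidefinite, and
let $\sigma$ be a state whose support contains that of each $\zeta_c$. For
$1<\alpha\le2$, define
\begin{equation}
Q_\alpha(\zeta|\sigma)=\sum_c\Tr\Big[\big(\sigma^{\frac{1-\alpha}{2\alpha}}
\zeta_c\,\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha\Big].
\end{equation}
We use the following published facts.
\begin{enumerate}
\item[(F1)] Hoeffding's lemma \cite{Hoeffding}: if $Z\in[-1,1]$, then
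$\E e^{\mu(Z-\E Z)}\le e^{\mu^2/2}$ for all real $\mu$.
\item[(F2)] For $1\le\alpha\le2$, the function $u\mapsto u^\alpha$ is operator
convex, and $\Tr[(YXY)^\alpha]\le\Tr[Y^{2\alpha}X^\alpha]$ for $X,Y\ge0$
\cite[Chs.~V, IX]{Bhatia}.
\item[(F3)] The sandwiched R\'enyi divergence is nondecreasing in its order
\cite{MDSFT}. Thus $Q_\alpha(\zeta|\sigma)\le Q_2(\zeta|\sigma)^{\alpha-1}$ when
$\Tr\zeta=1$.
\item[(F4)] Privacy amplification \cite{Dupuis}: suppose that $c$ is hashed to
$J$ bits by a random function under which distinct strings collide with
probability $2^{-J}$. Then the result differs in trace norm from
$U\otimes\sum_c\zeta_c$ by at most
$2^{2/\alpha-1}\big(2^{(\alpha-1)J}Q_\alpha(\zeta|\sigma)\big)^{1/\alpha}$ on
average.
\end{enumerate}
Fact (F4) is stated in \cite{Dupuis} for $\Tr\zeta=1$. Both sides scale linearly
with $\zeta$, so it holds for subnormalized $\zeta$ as well. Toeplitz matrices
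have the required collision probability.

\paragraph*{\textbf{The mirror adversary.}}
Suppose that Eve holds a purification of a possibly subnormalized state $\rho$.
Up to an isometry, her state is $\rho^\top$, and a measurement outcome with
operator $X$ leaves her with $(\sqrt\rho X\sqrt\rho)^\top$. When $\sigma$ is her
own state, this outcome contributes
\begin{equation}
\label{eq:contrib}
\Tr\big[(\rho^{1/2\alpha}X\rho^{1/2\alpha})^\alpha\big]
\end{equation}
to $Q_\alpha$. For $\alpha=2$ this equals $\Tr[\sqrt\rho X\sqrt\rho X]$. It is the
probability that the outcome is obtained both by the devices and by the
\textit{mirror adversary}, who performs the transposed measurement. For a
one-round strategy, the probability that she misses Alice's output is
\begin{equation}
\eta(\rho)=\E_x\eta_x(\rho),\qquad
\eta_x(\rho)=1-\langle\sqrt\rho,\cM_x(\sqrt\rho)\rangle,\qquad
\cM_x(X)=\sum_sM_x^sXM_x^s .
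\end{equation}
The map $\cM_x$ is an orthogonal projection on the space of operators. It is also
the average of the conjugations by the unitaries $\sum_s\pm M_x^s$, with
independent uniform signs.

Now consider a parallel strategy. Let $\rho_{\by\bt}=\Tr_B[R_\by^\bt\rho]$ and
$r_{\by\bt}=\sqrt{\rho_{\by\bt}}$. Let $S(\bx,\by,\bt)$ be the set of strings
$\bs$ for which the protocol succeeds, and define
\begin{equation}
\beta=\E_{\bx,\by}\sum_\bt\sum_{\bs\in S(\bx,\by,\bt)}
\Tr\big[r_{\by\bt}M_\bx^\bs r_{\by\bt}M_\bx^\bs\big].
\end{equation}
This is the probability that the protocol succeeds and that $\bs$ is guessed by a
mirror adversary who holds $BE$ and knows $\bx,\by,\bt$. The next proposition
bounds $\beta$ in terms of the process in Figure~\ref{fig:rep}, which has no
adversary.

\begin{figure}[t]
\fbox{\parbox{0.9\textwidth}{
\textit{Parameters:} a parallel strategy and a positive integer $k$.
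\begin{enumerate}
\item Bob receives a uniform $\by\in\mathcal Y^N$, measures $B$, and returns
$\bt$.
\item For $j=1,\dots,k$, Alice receives a fresh uniform $\bx^j\in\mathcal X^N$,
applies the projective measurement $\{M_{\bx^j}^\bs\}_\bs$ to the current state
of $A$, and returns $\bs^j$.
\item The $j$th score is $W_j=\sum_iL(x_i^j,y_i,s_i^j,t_i)$.
\end{enumerate}}}
\caption{A process in which Alice is questioned $k$ times.}
\label{fig:rep}
\end{figure}

\begin{proposition}
\label{prop:power}
For every $k\ge1$, the process in Figure~\ref{fig:rep} satisfies
$\beta^k\le\mathbf P(W_j\ge\delta N\textnormal{ for all }j)$.
\end{proposition}

\textit{Proof.}
Let $\mathcal N_{\by\bt}(X)=\E_\bx\sum_{\bs\in S(\bx,\by,\bt)}
M_\bx^\bs XM_\bx^\bs$. This is an average of orthogonal projections on the space
of operators, so it is positive semidefinite. We have
\[
\beta=\E_\by\sum_\bt\langle r_{\by\bt},\mathcal N_{\by\bt}(r_{\by\bt})\rangle,
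\qquad
\E_\by\sum_\bt\langle r_{\by\bt},r_{\by\bt}\rangle=1 .
\]
Jensen's inequality, applied to the spectrum of $\bigoplus\mathcal N_{\by\bt}$,
therefore gives
\begin{equation}
\label{eq:jensen}
\beta^k\le\E_\by\sum_\bt
\langle r_{\by\bt},\mathcal N_{\by\bt}^k(r_{\by\bt})\rangle
=\E_{\by,\bx^1,\dots,\bx^k}\sum_\bt\sum_{\bs^1,\dots,\bs^k}
\Tr\big[r_{\by\bt}Kr_{\by\bt}K^\dagger\big].
\end{equation}
Here $K=M_{\bx^k}^{\bs^k}\cdots M_{\bx^1}^{\bs^1}$, and each $\bs^j$ ranges over
$S(\bx^j,\by,\bt)$. By the Cauchy--Schwarz inequality, each summand is at most
\[
\|r_{\by\bt}K\|_2\,\|r_{\by\bt}K^\dagger\|_2\le
\tfrac12\Tr[\rho_{\by\bt}KK^\dagger]+\tfrac12\Tr[\rho_{\by\bt}K^\dagger K].
\]
Reversing the order of the $k$ questions and answers exchanges $K$ with
$K^\dagger$ and preserves the range of summation. Hence (\ref{eq:jensen}) is at
most the corresponding sum of $\Tr[K\rho_{\by\bt}K^\dagger]$, which is the stated
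probability. $\Box$

\paragraph*{\textbf{Guessing games.}}
A measurement that can be guessed with error $\eta$ may disturb the state by
about $\sqrt\eta$ in trace norm. This is the source of the quadratic loss in
earlier bounds. We avoid the loss by writing the score in terms of expectation
values of \textit{positive} operators, and comparing their square roots.

\begin{proposition}
\label{prop:linear}
Let $\psi$ be a pure state of $ABE$ on which Alice and Bob have expected score
$\omega$. Suppose that Eve, given $x$, makes a projective measurement
$\{P_x^s\}_s$ on $E$, and that her outcome differs from Alice's with probability
$\eta_x$. Let $\eta=\E_x\eta_x$. Then
\begin{equation}
\omega\le2n(n-1)\,\eta .
\end{equation}
In particular, every one-round strategy satisfies
$\omega(\rho)\le2n^2\eta(\rho)$.
\end{proposition}

\textit{Proof.}
Write $\langle X\rangle=\langle\psi|X|\psi\rangle$, and call a function
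$a\colon\mathcal X\to\mathcal S$ a \textit{table}. Define operators on $B$ by
\[
g_{x,s}=-\E_y\sum_tL(x,y,s,t)R_y^t,\qquad G_a=\E_xg_{x,a(x)} .
\]
Then $\omega=-\E_x\sum_s\langle M_x^s\otimes g_{x,s}\rangle$. If Alice answers
from a fixed table, the strategy is classical for every state of $B$. Therefore
$0\le G_a\le I$.

Choose a POVM $\{O_a\}$ on $E$, indexed by tables, that minimizes
\[
v=\sum_a\langle G_a\otimes O_a\rangle .
\]
A minimizer exists by compactness. Let $a[x,s]$ be the table $a$ with its value
at $x$ replaced by $s$. Put
\[
\Gamma_{x,s}=\sum_aG_{a[x,s]}\otimes O_a,\qquad
v_x=\sum_s\big\|\Gamma_{x,s}^{1/2}M_x^s\psi\big\|^2,\qquad
w_x=\sum_s\big\|\Gamma_{x,s}^{1/2}P_x^s\psi\big\|^2 .
\]
Note that $0\le\Gamma_{x,s}\le I$. Since $M_x^s$ commutes with $\Gamma_{x,s}$,
and $G_{a[x,s]}=G_a+(g_{x,s}-g_{x,a(x)})/n$, we have
\[
v_x=v+\frac1n\sum_s\langle M_x^s\otimes g_{x,s}\rangle
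-\frac1n\sum_a\langle g_{x,a(x)}\otimes O_a\rangle .
\]
Summing over $x$ gives $\sum_xv_x=nv-\omega-v$, that is,
\begin{equation}
\label{eq:identity}
\omega=(n-1)v-\sum_xv_x .
\end{equation}

Eve could measure $\{P_x^s\}_s$, then measure $\{O_a\}_a$, and report the table
$a[x,s]$. This is a POVM on $E$ whose value in the minimization is $w_x$, so
$v\le w_x$. Also $\sum_s\|(M_x^s-P_x^s)\psi\|^2=2\eta_x$, so the triangle
inequality gives $\sqrt{w_x}\le\sqrt{v_x}+\sqrt{2\eta_x}$. Therefore
\[
v\le\big(\sqrt{v_x}+\sqrt{2\eta_x}\big)^2\le\frac{n}{n-1}\,v_x+2n\eta_x .
\]
Averaging over $x$ and multiplying by $n-1$ gives
$(n-1)v\le\sum_xv_x+2n(n-1)\eta$. With (\ref{eq:identity}), this proves the
bound. The last assertion is the case of the mirror adversary. $\Box$

For comparison, \cite{Miller} shows that when Alice and Bob are penalized $K$ for
each wrong guess by Eve, their quantum value is at most $4n/\sqrt K$.
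Proposition~\ref{prop:linear} shows that it is exactly $0$ once $K\ge2n^2$. (If
Eve also sees $y$, apply the proposition for each $y$ and average.)

The next proposition says that Alice cannot keep her advantage under repeated
questioning. Let $\epsilon_k=\sqrt{2\ln m/k}$.

\begin{proposition}
\label{prop:tail}
The process in Figure~\ref{fig:rep} has the following properties.
\begin{enumerate}
\item[(a)] $\E\big[\frac1k\sum_jW_j\big]\le\epsilon_kN$.
\item[(b)] If $k\ge\min\{n\ln(4/\delta),\ 8\delta^{-2}\ln m\}$, then
$\mathbf P(W_j\ge\delta N\textnormal{ for all }j)\le e^{-N\delta^2/32}$.
\end{enumerate}
\end{proposition}

Part (a) leads to a version of Proposition~\ref{prop:linear} that does not
involve $n$.

\begin{proposition}
\label{prop:log}
Every one-round strategy satisfies
$\omega(\rho)\le2\epsilon_\ell+32\,\ell\,\eta(\rho)$ for every $\ell$ that is a
power of two.
\end{proposition}

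Both are proved in the appendix. Take $\ell$ with
$32\delta^{-2}\ln m\le\ell<64\delta^{-2}\ln m$, so that
$2\epsilon_\ell\le\delta/2$. Then Propositions~\ref{prop:linear}
and~\ref{prop:log} show that every one-round strategy satisfies
\begin{equation}
\label{eq:C}
\omega(\rho)\le\frac\delta2+C\eta(\rho),\qquad\text{where}\quad
C=\min\big\{2n^2,\ 2^{11}\delta^{-2}\ln m\big\}.
\end{equation}

\paragraph*{\textbf{Security proof.}}
We begin with sequential devices. Set
\begin{equation}
\lambda=\min\Big\{\frac\delta4,\ \frac1{2C}\Big\},\qquad
\alpha=1+2\lambda C\in(1,2].
\end{equation}

\begin{proposition}
\label{prop:round}
Given one-round measurements, let
$T_{xy}^s=\sum_te^{\lambda L(x,y,s,t)/2\alpha}M_x^s\otimes R_y^t$. Then every
operator $\tau\ge0$ on $AB$ satisfies
\begin{equation}
\label{eq:round}
\E_{x,y}\sum_s\Tr\big[(T_{xy}^s\tau T_{xy}^s)^\alpha\big]
\le e^{3\lambda\delta/4}\,\Tr[\tau^\alpha].
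\end{equation}
\end{proposition}

\textit{Proof.}
By scaling, we may assume that $\rho=\tau^\alpha$ has trace $1$. The operator
$\Lambda_{xy}$ commutes with every $M_x^s$, and
$T_{xy}^s=M_x^se^{\lambda\Lambda_{xy}/2\alpha}$. So by (F2),
\[
\sum_s\Tr\big[(T_{xy}^s\tau T_{xy}^s)^\alpha\big]
=\Tr\Big[\big(e^{\lambda\Lambda_{xy}/2\alpha}\cM_x(\tau)
e^{\lambda\Lambda_{xy}/2\alpha}\big)^\alpha\Big]
\le\Tr\big[e^{\lambda\Lambda_{xy}}\cM_x(\tau)^\alpha\big].
\]
Let $\Delta_x=\cM_x(\rho)-\cM_x(\tau)^\alpha$. Since $\cM_x$ is an average of
unitary conjugations, operator convexity gives $\Delta_x\ge0$. Because
$\|\Lambda_{xy}\|\le1$ and $\lambda\le1/4$, we have
$\frac12I\le e^{\lambda\Lambda_{xy}}\le(1+\lambda^2)I+\lambda\Lambda_{xy}$. Hence
\[
\Tr\big[e^{\lambda\Lambda_{xy}}\cM_x(\tau)^\alpha\big]
=\Tr\big[e^{\lambda\Lambda_{xy}}\rho\big]
-\Tr\big[e^{\lambda\Lambda_{xy}}\Delta_x\big]
\le1+\lambda^2+\lambda\Tr[\rho\Lambda_{xy}]-\tfrac12\Tr\Delta_x .
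\]
By (\ref{eq:contrib}) and (F3),
\[
1-\Tr\Delta_x=\sum_s\Tr\big[(\rho^{1/2\alpha}M_x^s\rho^{1/2\alpha})^\alpha\big]
\le(1-\eta_x(\rho))^{\alpha-1}\le1-2\lambda C\eta_x(\rho).
\]
Thus the left side of (\ref{eq:round}) is at most
$1+\lambda^2+\lambda(\omega(\rho)-C\eta(\rho))$. By (\ref{eq:C}) and
$\lambda\le\delta/4$, this is at most $1+3\lambda\delta/4$. $\Box$

Now fix a sequential strategy. Let $X_{\bx\by}^\bs$ be the sum of
$(K_{\bx\by}^{\bs\bt})^\dagger K_{\bx\by}^{\bs\bt}$ over those $\bt$ for which the
protocol succeeds. Let $T_i$ be the operator of Proposition~\ref{prop:round} for
round $i$, and put
\[
\widehat K_{\bx\by}^\bs=T_N\Theta_N\cdots T_1\Theta_1
=\sum_\bt e^{\frac{\lambda}{2\alpha}\sum_iL(x_i,y_i,s_i,t_i)}K_{\bx\by}^{\bs\bt}.
\]
The summands have orthogonal ranges, and the total score is at least $\delta N$
on success. Therefore
\[
X_{\bx\by}^\bs\le e^{-\lambda\delta N/\alpha}
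(\widehat K_{\bx\by}^\bs)^\dagger\widehat K_{\bx\by}^\bs .
\]
Let $\zeta$ be the subnormalized state of $\mathbf{SXY}E$ on success, and let
$\sigma$ be the unconditioned state of $\mathbf{XY}E$. By (\ref{eq:contrib}) and
the monotonicity of $X\mapsto\Tr[X^\alpha]$,
\begin{align}
Q_\alpha(\zeta|\sigma)
&=\E_{\bx,\by}\sum_\bs
\Tr\big[(\rho^{1/2\alpha}X_{\bx\by}^\bs\rho^{1/2\alpha})^\alpha\big]\nonumber\\
&\le e^{-\lambda\delta N}\E_{\bx,\by}\sum_\bs
\Tr\Big[\big(\widehat K_{\bx\by}^\bs\,\rho^{1/\alpha}
(\widehat K_{\bx\by}^\bs)^\dagger\big)^\alpha\Big]
\le e^{-\lambda\delta N/4}.
\end{align}
The last step applies Proposition~\ref{prop:round} to rounds $N,N-1,\dots,1$ in
turn, with the earlier inputs and Alice's earlier outputs held fixed. The
isometries $\Theta_i$ do not change $\Tr[\tau^\alpha]$. By (F4),
\[
\mathrm{err}(\mathbf{XY}E)\le
2\exp\Big(-\frac\lambda\alpha\Big(\frac{\delta N}{4}-2CJ\ln2\Big)\Big).
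\]
If $J\le\delta N/(12C)$, then $2CJ\ln2\le\delta N/8$. Since $\alpha\le2$, we have
proved the following.

\begin{theorem}
\label{thm:seq}
Let $C=\min\{2n^2,\ 2^{11}\delta^{-2}\ln m\}$ and $J\le N\delta/(12C)$. For every
sequential strategy, the protocol in Figure~\ref{fig:prot} satisfies
\[
\mathrm{err}(\mathbf{XY}E)\le
2\exp\Big(-\frac{N\delta\min\{\delta,\,2/C\}}{64}\Big).\qquad\Box
\]
\end{theorem}

In particular, $\lfloor N\delta/(24n^2)\rfloor$ bits can always be extracted. To
see that the linear dependence on $\delta$ cannot be improved, suppose that some
quantum strategy has score $\omega_0\ge2\delta$. Let the devices use it in
$N_0=\lceil2\delta N/\omega_0\rceil$ rounds, and use an optimal deterministic
strategy in the others. By (F1), the protocol succeeds with probability at least
$1-e^{-N\delta^2/2}$. Given $\bx$ and $F$, however, the output takes at most
$|\mathcal S|^{N_0}$ values. So if $J\ge N_0\log_2|\mathcal S|+1$, the error is at
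least the probability of success. The best rate for a fixed game is therefore
$\Theta(\delta)$.

We turn to parallel devices. Let $\Sigma$ consist of $\mathbf{XYT}$, the register
$E$, and the register $B$ after Bob's measurement. Given $\by$ and $\bt$, the
register $BE$ purifies $\rho_{\by\bt}$. Let $\zeta$ be the subnormalized state of
$\mathbf S\Sigma$ on success, and let $\sigma$ be the unconditioned state of
$\Sigma$. Then (\ref{eq:contrib}) gives $Q_2(\zeta|\sigma)=\beta$.
Propositions~\ref{prop:power} and~\ref{prop:tail}(b) give
$\beta\le e^{-N\delta^2/(32k)}$ for the value of $k$ below. Fact (F4), with
$\alpha=2$, now yields our second result.

\begin{theorem}
\label{thm:par}
Let $k=\lceil\min\{n\ln(4/\delta),\ 8\delta^{-2}\ln m\}\rceil$. For every
parallel strategy, the protocol in Figure~\ref{fig:prot} satisfies
\[
\mathrm{err}(\mathbf{XYT}BE)\le2^{J/2}\exp\Big(-\frac{N\delta^2}{64k}\Big).
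\]
In particular, if $J\le N\delta^2/(64k)$, the error is at most
$e^{-N\delta^2/(128k)}$. $\Box$
\end{theorem}

We do not know whether the parallel rate can also be made linear in $\delta$, or
what the best dependence on the alphabet sizes is in either model. As in
\cite{Miller}, the protocol converts public randomness into private randomness,
and we make no claim of randomness expansion. For sequential play of a particular
small game, the methods of \cite{ADFRV,BFF} give better constants.

\appendix

\section{Supplementary Proofs}

\subsection{The proof of Proposition~\ref{prop:tail}}

Call $(\bx^1,\bs^1,\dots,\bx^k,\bs^k)$ the \textit{transcript}. We use only two
properties of the process in Figure~\ref{fig:rep}.
\begin{enumerate}
\item[(P1)] The transcript is independent of $\by$. This holds because
$\sum_\bt\rho_{\by\bt}=\Tr_B\rho$ for every $\by$.
\item[(P2)] The string $\bx^j$ is uniform given $\by$, $\bt$, and the first $j-1$
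questions and answers.
\end{enumerate}

Call a random variable $Z$ \textit{light} if $\E e^{\mu Z}\le e^{N\mu^2/2}$ for
all $\mu\ge0$. By (F1), a sum of $N$ independent $[-1,1]$-valued variables is
light after its mean is subtracted, and is itself light if its mean is at most
$0$. Suppose that $Z_1,\dots,Z_k$ are adapted to a filtration, and that each is
light conditioned on the past. If $c_j\ge0$ and $\sum_jc_j\le1$, then iterated
conditioning shows that $\sum_jc_jZ_j$ is light.

A light variable has mean at most $0$. If $Z$ and $Z'$ are light, then the
Cauchy--Schwarz inequality gives $\E e^{\mu(Z+Z')}\le e^{2N\mu^2}$. Markov's
inequality with $\mu=\delta/8$ then gives
\begin{equation}
\label{eq:two}
\mathbf P(Z+Z'\ge\delta N/2)\le e^{-N\delta^2/32}.
\end{equation}

\textit{The bound in terms of $n$.}
Suppose that $k\ge n\ln(4/\delta)$. For each coordinate $i$, start from a fixed
table $a_i^0$ and set $a_i^j=a_i^{j-1}[x_i^j,s_i^j]$. Define
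\[
u_j=\sum_i\E_xL(x,y_i,a_i^j(x),t_i),\qquad
D_j=\sum_iL(x_i^j,y_i,a_i^{j-1}(x_i^j),t_i)-u_{j-1}.
\]
By (P2), $D_j$ is light conditioned on the past. Step $j$ changes only the entry
at $x_i^j$ in each table, so
\[
u_j=u_{j-1}+\frac{W_j-(D_j+u_{j-1})}{n}=q\,u_{j-1}+\frac{W_j-D_j}{n},
\qquad q=1-\frac1n .
\]
Let $c_j=q^{k-j}/n$, so that $\sum_jc_j=1-q^k$. Then $Z'=\sum_jc_jD_j$ is light,
and
\[
u_k+Z'=q^ku_0+\sum_jc_jW_j .
\]
We have $u_0\ge-N$ and $q^k\le\delta/4$. So if every $W_j$ is at least
$\delta N$, the right side is at least $(\delta-2q^k)N\ge\delta N/2$. On the other
hand,
\[
u_k\le Z:=\sum_i\max_t\E_xL(x,y_i,a_i^k(x),t).
\]
Conditioned on the transcript, the terms of $Z$ are independent by (P1). The mean
of each term is the score of a classical strategy, so it is at most $0$. Thus $Z$
is light, and (\ref{eq:two}) proves (b) in this case.

\textit{The bound in terms of $m$.}
Here $k$ is arbitrary. We first recall the multiplicative weights bound
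\cite{FS}. Given functions $l_1,\dots,l_k\colon\mathcal T\to[-1,1]$, let $\pi^j$
be the distribution proportional to $\exp(\epsilon_k\sum_{h<j}l_h(t))$. By (F1),
the quantity $\ln\E_t\exp(\epsilon_k\sum_{h\le j}l_h(t))$ increases by at most
$\epsilon_k\sum_t\pi^j(t)l_j(t)+\epsilon_k^2/2$ at step $j$. It starts at $0$, and
for each $t^*$ it ends no lower than $\epsilon_k\sum_jl_j(t^*)-\ln m$. Since
$\ln m=k\epsilon_k^2/2$, it follows that
\begin{equation}
\label{eq:regret}
\frac1k\sum_jl_j(t^*)\le\frac1k\sum_j\sum_t\pi^j(t)l_j(t)+\epsilon_k .
\end{equation}

For each coordinate $i$ and each $y\in\mathcal Y$, apply this with
$l_j(t)=L(x_i^j,y,s_i^j,t)$, and call the resulting distributions $\pi_{i,y}^j$.
They are determined by the first $j-1$ questions and answers. Define
\[
f_i(y)=\frac1k\sum_j\sum_t\pi_{i,y}^j(t)L(x_i^j,y,s_i^j,t),\qquad
b_i^j(x)=\max_s\E_y\sum_t\pi_{i,y}^j(t)L(x,y,s,t),
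\]
and
\[
Z=\sum_i\Big(f_i(y_i)-\E_yf_i(y)\Big),\qquad
Z'=\frac1k\sum_j\sum_ib_i^j(x_i^j).
\]
The functions $f_i$ take values in $[-1,1]$ and depend only on the transcript, so
$Z$ is light by (P1). The average $\E_xb_i^j(x)$ is the score of a classical
strategy, so it is at most $0$. Hence $Z'$ is light by (P2). We also have
$\sum_i\E_yf_i(y)\le Z'$. Summing (\ref{eq:regret}) over $i$, with $y=y_i$ and
$t^*=t_i$, gives
\[
\frac1k\sum_jW_j\le Z+Z'+\epsilon_kN .
\]
Taking expectations proves (a). If $k\ge8\delta^{-2}\ln m$, then
$\epsilon_k\le\delta/2$, and (\ref{eq:two}) proves the remaining case of (b).
$\Box$

\subsection{The proof of Proposition~\ref{prop:log}}

Let $\cM=\E_x\cM_x$, $r=\sqrt\rho$, and $\eta=\eta(\rho)$. The map $\cM$ is unital,
and it is positive semidefinite on the space of operators. Also
$\langle r,\cM(r)\rangle=1-\eta$. By Jensen's inequality,
$\langle r,\cM^k(r)\rangle\ge(1-\eta)^k\ge1-k\eta$.

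We can write $\cM^k(X)=\E\,UXU^\dagger$ for a random unitary $U$. Then
\[
\E\|UrU^\dagger-r\|_2^2=2-2\langle r,\cM^k(r)\rangle\le2k\eta .
\]
Suppose that $0\le\Gamma\le2I$. Since
$\Tr[\cM^k(\rho)\Gamma]=\E\|\Gamma^{1/2}UrU^\dagger\|_2^2$, the triangle
inequality gives
\begin{equation}
\label{eq:stable}
\sqrt{\Tr[\cM^k(\rho)\Gamma]}\le\sqrt{\Tr[\rho\Gamma]}+2\sqrt{k\eta}.
\end{equation}

Let $H_k=\frac1k\sum_{j=0}^{k-1}\cM^j(H)$ and $h_k=\Tr[\rho H_k]$, so that
$h_1=\omega(\rho)$. In Figure~\ref{fig:rep} with $N=1$, the mean of
$\frac1k\sum_jW_j$ is $h_k$. Proposition~\ref{prop:tail}(a) holds for every state,
and so $H_k\le\epsilon_kI$. Since also $\|H_k\|\le1$, the operator
$\Gamma_k=\min\{1,\epsilon_k\}I-H_k$ satisfies $0\le\Gamma_k\le2I$.

We have $H_{2k}=\frac12(H_k+\cM^k(H_k))$. If $h_k\ge0$, then
$\Tr[\rho\Gamma_k]\le\epsilon_k$, and (\ref{eq:stable}) gives
\begin{equation}
\label{eq:step}
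h_k-h_{2k}=\tfrac12\Big(\Tr[\cM^k(\rho)\Gamma_k]-\Tr[\rho\Gamma_k]\Big)
\le2\sqrt{k\eta\epsilon_k}+2k\eta .
\end{equation}
Let $\ell'$ be the first power of two for which $h_{\ell'}<0$ or $\ell'=\ell$. In
either case $h_{\ell'}\le\epsilon_\ell$. Sum (\ref{eq:step}) over the powers of
two $k<\ell'$. Using $k\epsilon_k=\ell\epsilon_\ell\sqrt{k/\ell}$ and
$\sum_{j\ge1}2^{-j/4}<5.3$, we obtain
\[
\omega(\rho)\le\epsilon_\ell+10.6\sqrt{\ell\eta\,\epsilon_\ell}+2\ell\eta
\le2\epsilon_\ell+32\,\ell\eta .\qquad\Box
\]

\end{document}
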